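\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}

\title{\bf Continuity of the attractor in the vanishing viscosity limit
for balance laws on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the global attractor of the viscous balance law
$u_t+f(u)_x=\e u_{xx}+g(u)$ on the circle, where $f$ is convex, with the
attractor of the hyperbolic equation obtained for $\e=0$. This problem goes
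back to Fan and Hale \cite{FH95}. Upper semicontinuity is known, but Ehrt
\cite{Ehrt1} has shown that heteroclinic orbits of the hyperbolic equation
do not persist in general. We prove that the attractors nevertheless
converge, and that their Hausdorff distance in $L^1$ is of exact order
$\sqrt\e$. We also prove that, for each $n$, the union of the unstable sets
of the rotating waves with at most $2n$ zeros converges to its hyperbolic
counterpart. The proofs rely on a one-sided gradient estimate, on the
construction of approximate ancient solutions in characteristic
coordinates, and on the zero number combined with Borsuk's theorem.
\end{abstract}

\section{Introduction}

When a dissipative equation is replaced by a simpler limit equation, one
would like to know whether the two have the same asymptotic states. This
question has two halves. Upper semicontinuity of the attractors means that
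the perturbation creates no state far from the limit attractor. It usually
follows from compactness. Lower semicontinuity means that every state of
the limit attractor is really seen by the perturbed equation, and it may
fail. The classical way to obtain it is to write the limit attractor as the
union of the unstable manifolds of finitely many hyperbolic equilibria, and
to perturb these manifolds one at a time (see \cite{BV}, \cite{HR}).

The vanishing viscosity limit of a balance law lies outside this framework.
The limit semiflow contains shocks and has no backward uniqueness. Its
attractor is infinite-dimensional, and it contains continua of waves, most
of which have no viscous counterpart. The purpose of this paper is to show
that, for a convex flux on the circle, the attractor is continuous all the
same, and to determine the rate of convergence.

\subsection{Balance laws on the circle: earlier results}

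Let $S^1=\R/L\mathbb Z$. For $\e\geq0$, we consider the equation
\begin{equation}\label{eq}
u_t+f(u)_x=\e u_{xx}+g(u),\qquad x\in S^1 .
\end{equation}
When $\e=0$, solutions are entropy solutions in the sense of \cite{Kr}.
We assume throughout that $f,g\in C^\infty(\R)$ and that
\begin{equation}\label{hyp}
\begin{gathered}
f''>0,\qquad ug(u)<0\ \text{ for large }|u|,\\
g\text{ has finitely many zeros, all of them simple.}
\end{gathered}
\end{equation}
We denote the zeros of $g$ by $a_0<b_1<a_1<\dots<b_N<a_N$, so that
$g'(a_j)<0<g'(b_i)$. We assume that $N\geq1$, since otherwise all the
attractors reduce to $\{a_0\}$. We set $I=[a_0,a_N]$ and
$I_i=(a_{i-1},a_i)$.

Equation \eqref{eq} generates a semiflow $S_\e(t)$. Its global attractor is
$$
\A_\e=\{u(0)\ |\ u\text{ is a bounded solution of \eqref{eq} defined for
all }t\in\R\}.
$$
We call such solutions \emph{entire}. By comparison with $\xi'=g(\xi)$,
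they take their values in $I$. For $\e>0$, the set $\A_\e$ is compact in
every $C^m(S^1)$. We write $\|\cdot\|_1$ for the norm of $L^1(S^1)$ and
$$
\dist(A,B)=\sup_{\varphi\in A}\ \inf_{\tilde\varphi\in B}
\|\varphi-\tilde\varphi\|_1 .
$$
The Hausdorff distance $d_H(A,B)$ is the larger of $\dist(A,B)$ and
$\dist(B,A)$.

For fixed $\e>0$, the dynamics are well understood. A \emph{rotating wave}
is a solution $v(x-ct)$ with a non-constant profile $v$, where we allow
$c=0$. The attractor consists of constants, rotating waves and connecting
orbits, see \cite{AF}, \cite{MN}, \cite{FRW} and \cite{Mi}.

For $\e=0$, the asymptotic behaviour has been described in \cite{FH93},
\cite{Ly} and \cite{Si}, and the connecting orbits in \cite{FH95},
\cite{Ha} and \cite{Ehrt2}. The waves are now sawtooth profiles, and the
points where they cross the level $b_i$ upwards can be placed arbitrarily.
In a viscous wave, these points are equally spaced.

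Fan and Hale \cite{FH95} began the comparison of the two attractors and
obtained upper semicontinuity, that is, $\dist(\A_\e,\A_0)\to0$. They also
stated a persistence result for heteroclinic orbits. It was corrected by
Ehrt \cite{Ehrt1}, who proved that a connection between two waves can
persist only if the zero number of the source is a multiple of that of the
target. When a connection does not persist, the viscous orbits converge to
a cascade of connections and stationary solutions. Thus neither the waves
nor the connections of $\A_0$ can be continued one by one. To our
knowledge, it has remained open whether $\dist(\A_0,\A_\e)\to0$, and no
rate of convergence was known in either direction.

\subsection{Main new results}

\begin{theorem}\label{th1}{\bf Continuity of the attractor}\\
Assume \eqref{hyp}. There exist $c,C,\e_0>0$, depending only on $f$, $g$
and $L$, such that, for $0<\e\leq\e_0$,
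$$
\dist(\A_\e,\A_0)\leq C\e
\qquad\text{and}\qquad
c\sqrt\e\leq\dist(\A_0,\A_\e)\leq C\sqrt\e .
$$
In particular, $d_H(\A_\e,\A_0)$ is of exact order $\sqrt\e$.
\end{theorem}

Although a given heteroclinic orbit need not persist as such, each of its
finite pieces does.

\begin{coro}\label{coro}
Let $T>0$ and $0<\e\leq\e_0$. For every entire entropy solution $u$, there
is an entire solution $u^\e$ of the viscous equation such that
$\|u^\e(t)-u(t)\|_1\leq C_T\sqrt\e$ for $|t|\leq T$. The constant $C_T$
does not depend on $u$ or $\e$.
\end{coro}

To state our second theorem, we need an explicit form of $\A_0$. Set
$$
\psi(u)=\frac{g(u)}{f'(u)-f'(b_i)},\qquad u\in\overline{I_i}.
$$
This function is smooth on $\overline{I_i}$, positive on $I_i$, and has
simple zeros at both ends. The solution $U_i$ of $U_i'=\psi(U_i)$,
$U_i(0)=b_i$, is an increasing Lipschitz diffeomorphism from $\R$ onto
$I_i$. Let $\K_i$ be the set of the functions
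\begin{equation}\label{defK}
\varphi(x)=U_i\big(x-Z(x)\big),\qquad
Z\text{ non-decreasing},\quad Z(x+L)=Z(x)+L .
\end{equation}
We shall see in Proposition \ref{A0} that $\A_0$ is the union of the
constants $a_j$ and of the sets $\K_i$. For example, if $f(u)=u^2/2$ and
$g(u)=u-u^3$, then
$\A_0=\{\varphi\ |\ |\varphi|\leq1,\ \varphi_x\leq1-\varphi^2\}$.

Following the idea of Ehrt \cite{Ehrt2}, we filter the attractors by
sub-attractors. Fix $i$ and $n\geq1$.
\begin{itemize}
\item For $\e>0$, let $\A_\e^{i,n}$ consist of $a_{i-1}$, $a_i$ and of the
points $u(0)$, where $u$ is an entire solution whose $\alpha$-limit set
contains the profile $v$ of a rotating wave, with values in $I_i$, such
that $v-b_i$ has at most $2n$ zeros.
\item Let $\A_0^{i,n}$ consist of $a_{i-1}$, $a_i$ and of the functions
\eqref{defK} for which $Z$ takes at most $n$ values modulo $L$ at its
points of continuity. The latter functions are made of at most $n$
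translates of $U_i$, separated by shocks.
\end{itemize}

\begin{theorem}\label{th2}{\bf Continuity of the sub-attractors}\\
Assume \eqref{hyp}. For every $i$ and every $n\geq1$, we have
$d_H(\A_\e^{i,n},\A_0^{i,n})\to0$ as $\e\to0$.
\end{theorem}

No uniqueness or hyperbolicity of the viscous waves is required.

Let us explain the proof of the bound $\dist(\A_0,\A_\e)\leq C\sqrt\e$. We
do not perturb the waves at all. Instead, we show that the unstable set of
the single constant $b_i$ is $C\sqrt\e$-dense in $\K_i$. Starting from a
state of $\K_i$, we follow the characteristics backwards, so that its
shocks open into compression waves and its amplitude decays. Before the
amplitude is small enough for the linearization to apply, a time of order
$|\log\e|$ may elapse, and during this time viscous errors are amplified.
We cancel the main part of these errors in advance by a backward heat
flow. This flow is switched on, at each point, at the time when the
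solution becomes linear near that point. This local choice of the time is
what avoids a logarithmic loss.

The lower bound in Theorem \ref{th1}, as well as Theorem \ref{th2}, comes
from the zero number. For Theorem \ref{th2}, we use a degree argument to
produce an entire solution which crosses a given one at prescribed points.
The combination of Borsuk's theorem with nodal properties goes back to
Brunovsk\'y and Fiedler \cite{BF}. Our identification of the limit is
modelled on the theory of canonical representations of moments \cite{KS}.

\medskip
\noindent{\bf Remark.} The convexity of $f$ is used throughout, and we make
no claim for non-convex fluxes. We also do not claim that the rate $\e$ in
the first inequality of Theorem \ref{th1} is optimal.
\medskip

Section 2 collects the basic tools. In Section 3, we describe $\A_0$ and
prove the first inequality of Theorem \ref{th1}. Lower semicontinuity is
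proved in Section 4, and the optimality of its rate in Section 5.
Section 6 contains the proof of Theorem \ref{th2}. Two auxiliary estimates
are proved in the appendices.

\section{Preliminaries and auxiliary results}

Unless otherwise stated, $c$ and $C$ denote positive constants depending
only on $f$, $g$ and $L$, and $\e$ is small in terms of these data.

\subsection{Estimates in $L^1$}

Let $u$ be a solution of \eqref{eq} with $\e>0$. Let $v$ be smooth in $x$
and locally Lipschitz in $t$, with residual
$r=v_t+f(v)_x-\e v_{xx}-g(v)$. Multiplying the difference of the two
equations by the sign of $u-v$, we get, for almost every $t$,
\begin{equation}\label{kato}
\frac{d}{dt}\|u-v\|_1\leq\Big(\max_{\Sigma(t)}g'\Big)\|u-v\|_1+\|r\|_1 ,
\end{equation}
where $\Sigma(t)$ is any compact interval containing the values of $u(t)$
and $v(t)$. We also need the following version of Kuznetsov's estimate
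\cite{Ku}. Its proof is recalled in Appendix \ref{appA}.

\begin{lemma}\label{kuz}
Let $\Sigma(t)\subset I$ be a compact interval whose end points solve
$\xi'=g(\xi)$, and let $\Gamma(t)=\int_0^t\max_{\Sigma(t')}g'\,dt'$. If
$\varphi\in BV(S^1)$ and $\tilde\varphi$ take their values in $\Sigma(0)$,
then, for $t\geq0$,
$$
\|S_\e(t)\tilde\varphi-S_0(t)\varphi\|_1\leq e^{\Gamma(t)}
\Big(\|\tilde\varphi-\varphi\|_1+C(1+t)\sqrt\e\,\TV(\varphi)\Big).
$$
\end{lemma}

Finally, if a Lipschitz function $y$ on $S^1$ satisfies $y_x\leq K$, then
$\TV(y)\leq2KL$ and
\begin{equation}\label{interp}
\|y\|_\infty\leq C_K\big(\|y\|_1^{1/2}+\|y\|_1\big).
\end{equation}
Indeed, if $|y(x_0)|=A$, then $|y|\geq A/2$ on an arc of length
$\min(A/2K,L)$ on one side of $x_0$.

\subsection{The zero number}

For $y\in L^1(S^1)$, let $z(y)$ be the supremum of the integers $2m$ for
which there exist $2m$ disjoint arcs, in cyclic order, on which the
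integrals of $y$ are alternately positive and negative. For continuous
$y$, this is the usual number of sign changes. The function $z$ is lower
semicontinuous on $L^1(S^1)$.

\begin{theorem}[\cite{Ma}, \cite{An}]\label{sturm}
Let $y\not\equiv0$ be a smooth solution of
$y_t=\e y_{xx}+\alpha y_x+\beta y$ on $S^1\times[t_1,t_2]$, where $\e>0$
and $\alpha$, $\beta$ are smooth. Then $y(t_2)$ has at most $z(y(t_1))$
zeros, each multiple zero being counted twice. In particular,
$z(y(t_2))\leq z(y(t_1))$.
\end{theorem}

This applies to the difference of two solutions of \eqref{eq}. We shall
also use the following consequence of the Poincar\'e--Bendixson theorem of
\cite{FMP} and of the description of periodic orbits in \cite{AF} (see also
\cite{MN}).

\begin{theorem}\label{omega}
For $\e>0$, the $\omega$-limit set of any bounded solution of \eqref{eq}
contains a zero of $g$ or the profile of a rotating wave.
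\end{theorem}

\subsection{Characteristic coordinates}\label{coord}

Fix $i$. We subtract $b_i$ from $u$, pass to the frame moving with speed
$f'(b_i)$, and rescale time. This multiplies $\e$ by a constant and only
shifts the values of the elements of the attractors. Whenever we work with
a single interval $I_i$, we may therefore assume that
\begin{equation}\label{norm}
b_i=0,\qquad f'(0)=0,\qquad g'(0)=1 .
\end{equation}
We then write $U=U_i$ and $\Phi=U^{-1}$.

The map $u\mapsto u\exp\int_0^u\big(1/g(s)-1/s\big)ds$ is an increasing
smooth diffeomorphism from $I_i$ onto $\R$. Let $V$ be its inverse and let
$P=\Phi\circ V$. Then $V'>0$, $P'>0$, $V(0)=P(0)=0$, and
\begin{equation}\label{VP}
wV'(w)=g(V(w)),\qquad wP'(w)=f'(V(w)).
\end{equation}

We say that $W\in C^\infty(S^1)$ is \emph{admissible} if $1+P'(W)W'>0$. In
this case, we define a function $\varphi[W]$ on $S^1$ by
$$
\varphi[W]\big(\zeta+P(W(\zeta))\big)=V(W(\zeta)).
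$$
The functions $\varphi[W]$ are exactly the functions \eqref{defK} for which
$Z$ is a smooth diffeomorphism, the correspondence being $\zeta=Z(x)$. By
mollifying $Z$ and taking a convex combination with the identity, we see
that they are dense in $\K_i$.

The map $(\zeta,w)\mapsto(\zeta+P(w),V(w))$ is a diffeomorphism from
$S^1\times\R$ onto $S^1\times I_i$, with Jacobian $V'(w)$. It sends the
subgraph of $W$ onto the subgraph of $\varphi[W]$. Hence, for admissible
$W$ and $\tilde W$ with values in $[-1,1]$,
\begin{equation}\label{area}
\|\varphi[W]-\varphi[\tilde W]\|_1\leq C\|W-\tilde W\|_1 .
\end{equation}

\begin{lemma}\label{resid}
1) Let $w(\cdot,t)$ be a family of admissible functions, locally Lipschitz
in $t$ with values in $C^2(S^1)$. Set $v(t)=\varphi[w(t)]$ and
$J=1+P'(w)w_\zeta$. At the point $x=\zeta+P(w)$, the residual $r$ of $v$
satisfies
\begin{equation}\label{res}
Jr=V'(w)\Big(w_t-w-\e\frac{w_{\zeta\zeta}}{J^2}\Big)
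-\e\Big(V''(w)\frac{w_\zeta^2}{J}-V'(w)P''(w)\frac{w_\zeta^3}{J^2}\Big).
\end{equation}
2) If $W$ is admissible, then so is $e^tW$ for all $t\leq0$, and
$\varphi[e^tW]$, $t\leq0$, is a classical solution of \eqref{eq} with
$\e=0$.
\end{lemma}

\begin{proof}
Differentiating $v(\zeta+P(w),t)=V(w)$, we find $v_x=V'w_\zeta/J$ and
$v_t=V'w_t/J$. By \eqref{VP}, $f'(v)v_x-g(v)=-wV'/J$. Moreover,
$$
Jv_{xx}=\partial_\zeta\Big(\frac{V'w_\zeta}{J}\Big)
=\frac{V''w_\zeta^2}{J}+\frac{V'(w_{\zeta\zeta}-P''w_\zeta^3)}{J^2}.
$$
This gives \eqref{res}. Since $f'\circ V$ is increasing and vanishes at
$0$, \eqref{VP} implies that $0<\theta P'(\theta w)\leq P'(w)$ for
$0<\theta\leq1$. Thus $e^tW$ is admissible, and its residual for $\e=0$
vanishes by \eqref{res}.
\end{proof}

\section{One-sided estimates and upper semicontinuity}

\subsection{The hyperbolic attractor}

The next proposition is a convenient form of the analysis by
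characteristics used in \cite{FH95}, \cite{Ha} and \cite{Ehrt2}. We rely on
the following result of Dafermos \cite{Da}. If $u$ is an entropy solution
and $x$ is a point of continuity of $u(0)$, then the backward
characteristic $X$ through $(x,0)$ is given by
$$
X'=f'(\xi),\quad\xi'=g(\xi),\qquad X(0)=x,\quad\xi(0)=u(x,0),
$$
and two such characteristics do not cross.

\begin{prop}\label{A0}
We have $\A_0=\{a_0,\dots,a_N\}\cup\K_1\cup\dots\cup\K_N$. This set is
bounded in $BV(S^1)$ and compact in $L^1(S^1)$.
\end{prop}

\begin{proof}
Let $\varphi=u(0)\in\A_0$, and lift the backward characteristics
$(X_x,\xi_x)$ to the real line. As $t\to-\infty$, $\xi_x(t)$ converges to a
zero of $g$. This zero is $b_i$ if $\varphi(x)\in I_i$, and it is $a_j$ if
$\varphi(x)=a_j$. The characteristics are ordered and $X_{x+L}=X_x+L$, so
they all have the same asymptotic speed. Since $f'$ is injective, the limit
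of $\xi_x$ does not depend on $x$.

If this limit is $a_j$, then $\varphi=a_j$. If it is $b_i$, we assume
\eqref{norm}. Then $\frac d{dt}\Phi(\xi_x)=f'(\xi_x)$, so that
$X_x-\Phi(\xi_x)$ is constant in time. Therefore
$$
Z(x):=x-\Phi(\varphi(x))=\lim_{t\to-\infty}X_x(t)
$$
is non-decreasing, and $\varphi\in\K_i$.

In particular, $\varphi_x\leq\max\psi$ on $\A_0$, which gives the bound in
$BV$. Entire solutions are thus uniformly Lipschitz in time with values in
$L^1$, and their limits are entire entropy solutions. Hence $\A_0$ is
compact. By Lemma \ref{resid}, it contains every $\varphi[W]$, and so it
contains $\K_i$.
\end{proof}

\subsection{The viscous attractor}

Let $u$ be a smooth solution of \eqref{eq} and let $\chi$ be smooth and
positive on its range. A direct computation shows that $q=u_x/\chi(u)$
satisfies
\begin{equation}\label{qeq}
q_t+(f'-2\e\chi'q)q_x-\e q_{xx}
=\chi q\Big[\Big(\frac g\chi\Big)'-f''q+\e\chi''q^2\Big],
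\end{equation}
where $f$, $g$, $\chi$ and their derivatives are evaluated at $u$. The
choice $\chi=1$ leads to Oleinik's estimate. Other choices give the
following sharper form.

\begin{prop}\label{oleinik}
Let $\e>0$ be small and let $u$ be an entire solution which is not one of
the constants $a_j$. Then there is an index $i$ such that $u(t)$, $t\leq0$,
takes its values in a fixed compact subset of $I_i$. Moreover,
$u_x\leq(1+C\e)\psi(u)$.
\end{prop}

\begin{proof}
Let $m=\min_If''$. If $\chi$ is positive on $I$, the maximum of
$\varphi_x/\chi(\varphi)$ over $\A_\e\times S^1$ is attained. By invariance
of $\A_\e$, it is a space-time maximum of $q$ along an entire solution. If
it is positive, the bracket in \eqref{qeq} is therefore non-negative at
this point. With $\chi=1$, we get $\varphi_x\leq K_0:=\max_Ig'/m$ on
$\A_\e$.

\step{Step 1: The levels $a_j$ are not crossed}
Fix $j$ and let $\mu=-g'(a_j)>0$. For $0<\sigma\leq1$, take
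$\chi=((u-a_j)^2+\sigma^2)^{1/2}$, and let $Q(\sigma)$ be the corresponding
maximum. The function $Q$ is continuous and $Q(1)\leq K_0$. We have
$\chi''=\sigma^2/\chi^3$ and
$$
\Big(\frac g\chi\Big)'
=\frac{g'\sigma^2+(u-a_j)\big(g'\,(u-a_j)-g\big)}{\chi^3}
\leq-\frac{\mu\sigma^2}{\chi^3}+C_1
$$
on $I$, with $C_1$ independent of $\sigma$. Thus, if $Q(\sigma)>0$,
$$
0\leq\big(\e Q(\sigma)^2-\mu\big)\frac{\sigma^2}{\chi^3}+C_1-mQ(\sigma)
$$
at the maximum point. Fix $K>\max(K_0,C_1/m)$ and assume that
$\e K^2\leq\mu$. Then $Q$ cannot take the value $K$, so $Q(\sigma)<K$ for
all $\sigma$. Letting $\sigma\to0$, we obtain
\begin{equation}\label{lin}
\varphi_x\leq K|\varphi-a_j|,\qquad\varphi\in\A_\e .
\end{equation}
If $\varphi(x_0)=a_j$, Gronwall's lemma gives $\varphi\leq a_j$ to the
right of $x_0$ and $\varphi\geq a_j$ to its left. By periodicity,
$\varphi\equiv a_j$.

The intervals $I_i$ are positively invariant. Hence $u$ takes its values in
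a single $I_i$, and \eqref{lin} for $j=i-1$ and $j=i$ gives
$u_x\leq K'\psi(u)$, with $K'$ independent of $\e$. The oscillation of
$\Phi(u(t))$ is then at most $K'L$.

Suppose that $\max u(t_k)\to a_i$ for some times $t_k\leq0$. Then also
$\min u(t_k)\to a_i$. The constants in $(b_i,a_i)$ are subsolutions, so
$u(0)\equiv a_i$, which is impossible. The same argument applies to
$a_{i-1}$. This proves the first assertion.

\step{Step 2: The sharp constant}
We now take $\chi=\psi$, for which $(g/\chi)'=f''$. By Step 1,
$\psi(u)\geq\psi_0>0$ for $t\leq0$, and $M(t)=\max_xq(x,t)\leq K'$. Let
$C_2=(K'^2\max_{I_i}|\psi''|+1)/m$. Whenever $M(t)\geq1+C_2\e$, the bracket
in \eqref{qeq} is at most $-\e$ at the maximum points of $q(\cdot,t)$.
Hence $M'\leq-\e\psi_0$ at almost all such times $t\leq0$.

If we had $M(0)>1+C_2\e$, then $M(t)$ would tend to $+\infty$ as
$t\to-\infty$. This contradicts $M\leq K'$. We conclude by translating time.
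\end{proof}

\begin{proof}[\bf Proof of the first inequality of Theorem \ref{th1}]
Let $\varphi\in\A_\e$ have its values in $I_i$, and let $p=\Phi(\varphi)$,
with mean value $\bar p$. By Proposition \ref{oleinik}, the function
$\tilde p=\bar p+(p-\bar p)/(1+C_2\e)$ satisfies $\tilde p_x\leq1$. Thus
$U(\tilde p)\in\K_i$. Since $|\tilde p-p|\leq C_2L\e$ and $U$ is Lipschitz,
we have $\|\varphi-U(\tilde p)\|_\infty\leq C\e$.
\end{proof}

\section{Lower semicontinuity}

We fix $i$ and assume \eqref{norm}. We denote by $W^u_\e(b_i)$ the set of
the points $u(0)$, where $u$ is an entire solution of the viscous equation
which converges to $b_i$ as $t\to-\infty$. This subset of $\A_\e$ is
positively invariant, and its elements take their values in $I_i$. The aim
of this section is the following result.

\begin{theorem}\label{dense}
For every $\varphi\in\K_i$, there exists $\tilde\varphi\in W^u_\e(b_i)$
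such that $\|\tilde\varphi-\varphi\|_1\leq C\sqrt\e$.
\end{theorem}

\subsection{States of small amplitude}

\begin{prop}\label{core}
There exists $\delta>0$ with the following property. If
$W\in C^\infty(S^1)$ satisfies $|W|\leq\delta$ and $W'\geq-\delta$, then
$W$ is admissible and
$\|\tilde\varphi-\varphi[W]\|_1\leq C\sqrt\e$ for some
$\tilde\varphi\in W^u_\e(b_i)$.
\end{prop}

We emphasize that no upper bound on $W'$ is assumed. We only know that
$\|W'\|_1\leq2\delta L$.

Set
$$
h=4\sqrt\e\leq1,\qquad d(\zeta)=1+\frac{|\zeta|}h,\qquad
\kappa(\zeta)=\frac1{h\,d(\zeta)^4},\qquad s_-=\max(-s,0).
$$
The proof uses a mollifier on which the heat equation can be solved
backwards. It is constructed in Appendix \ref{appB}.

\begin{lemma}\label{kernel}
There is a function $G(\zeta,s)$ on $\R^2$, smooth in $\zeta$ and locally
Lipschitz in $s$ together with its $\zeta$-derivatives, such that:\\
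(i) for $s\geq0$, $G(\cdot,s)=k_h$ does not depend on $s$, $\int k_h=1$ and
$k_h\geq c\kappa$;\\
(ii) for $s<0$, $G_s=\e G_{\zeta\zeta}$;\\
(iii) for all $s$, $|G|+h|G_\zeta|\leq Ce^{s_-/4}\kappa$.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{core}]
Let $\delta\leq1$. Until $\delta$ is fixed at the end of Step 2, the
constants do not depend on it. Integrals in $\eta$ are taken over $\R$,
periodic functions being lifted.

\step{Step 1: A local time scale}
We set
$$
\rho=\kappa*|W'|,\qquad\tau=\log\max(1,\rho/\delta),\qquad
d\nu(\eta)=e^{-\tau(\eta)}|W'(\eta)|\,d\eta .
$$
The functions $\rho$ and $\tau$ are periodic. We have $\rho\leq C\delta/h$,
and $d$ is submultiplicative. Hence
\begin{equation}\label{tau}
1\leq e^{\tau}\leq C/h,\qquad
e^{\tau(\zeta)}\leq d(\zeta-\eta)^4e^{\tau(\eta)}
\quad\text{for all }\zeta,\eta .
\end{equation}
If $Q$ is an interval of length $h$ and $\eta\in Q$, then
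$\delta e^{\tau(\eta)}\geq\rho(\eta)\geq(16h)^{-1}\int_Q|W'|$. Thus
$\nu(Q)\leq16\delta h$. Summing over such intervals, we obtain
\begin{equation}\label{nu}
\int\frac{d\nu(\eta)}{h\,d(\zeta-\eta)^2}\leq C\delta
\qquad\text{for all }\zeta .
\end{equation}

For $t\leq0$, we use the abbreviations
$$
s=t+\tau(\eta),\qquad\sigma=t+\tau(\zeta).
$$
By \eqref{tau},
\begin{equation}\label{ss}
d(\zeta-\eta)^{-2}\leq e^{(\sigma-s)/2}\leq d(\zeta-\eta)^2 .
\end{equation}
Heuristically, the solution is in the linear regime near $\eta$ when $s<0$.

\step{Step 2: The approximate solution}
We define $Y(\zeta,t)$, for $t\leq0$, by
\begin{equation}\label{Y}
Y(\cdot,0)=k_h*W,\qquad
Y_t=\e\int_{\{s<0\}}G_\zeta(\zeta-\eta,s)W'(\eta)\,d\eta ,
\end{equation}
and we set $w=e^tY$. These functions are periodic and smooth in $\zeta$,
and locally Lipschitz in $t$. Since $\tau\geq0$, Properties (i) and (ii) of
Lemma \ref{kernel} give
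\begin{equation}\label{Yz}
Y_\zeta=\int G(\zeta-\eta,s)W'(\eta)\,d\eta .
\end{equation}

All the contributions of the set $\{s<0\}$ are controlled by
$$
\ell(\zeta,t)=\int_{\{s<0\}}e^{3s/4}\kappa(\zeta-\eta)\,d\nu(\eta).
$$
On this set, $e^{3s/4}\leq d(\zeta-\eta)^2\min(1,e^{\sigma/2})$ by
\eqref{ss}. Hence \eqref{nu} yields
\begin{equation}\label{ell}
\ell\leq C\delta\min(1,e^{\sigma/2}).
\end{equation}
Notice that $e^t|W'|\,d\eta=e^s\,d\nu$. Using Property (iii), \eqref{ell}
and \eqref{tau}, we get
$$
|Y_t|\leq C\frac\e h\,e^{-t}\ell
\leq C\delta\,\frac{\e}{h^{3/2}}\,e^{-t/2}\leq C\delta e^{-t/2}.
$$
As $|Y(\cdot,0)|\leq\delta$, it follows that
\begin{equation}\label{w}
|w|\leq C\delta e^{t/2}.
\end{equation}

We next split the integral \eqref{Yz}. The contribution of $\{s<0\}$ to
$w_\zeta$ is at most $C\ell$ in absolute value. The contribution of
$\{s\geq0\}$ is at most $Ce^t\rho(\zeta)$ in absolute value. Since
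$W'\geq|W'|-2\delta$, it is also bounded from below:
$$
e^t\int_{\{s\geq0\}}k_h(\zeta-\eta)W'(\eta)\,d\eta
\geq c\,\big(e^t\rho(\zeta)-\ell\big)-2\delta .
$$
Finally, $\delta e^\sigma-\delta\leq e^t\rho(\zeta)\leq\delta e^\sigma$.
Together with \eqref{ell}, these bounds give
$$
w_\zeta\geq c\delta e^\sigma-C\delta,\qquad
|w_\zeta|\leq C\delta\max(e^\sigma,e^{\sigma/2}).
$$

We now fix $\delta$ so small that $W$ is admissible, $|w|\leq1$ and
$J=1+P'(w)w_\zeta\geq\frac12+c\delta e^\sigma$. Then $w(\cdot,t)$ is
admissible and
\begin{equation}\label{J}
\frac{|w_\zeta|}J+|1-J^{-2}|\leq C\min(1,e^{\sigma/2}),\qquad
J^{-2}\leq Ce^{-\sigma/2}.
\end{equation}
By \eqref{w} and \eqref{J}, the function $v(t)=\varphi[w(t)]$ satisfies
\begin{equation}\label{v}
|v|\leq Ce^{t/2},\qquad|v_x|\leq C .
\end{equation}

\step{Step 3: Estimate of the residual}
We claim that the residual $r$ of $v$ satisfies
\begin{equation}\label{rint}
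\int_{-\infty}^0e^{-t}\|r(t)\|_1\,dt\leq C\sqrt\e .
\end{equation}
Since $dx=J\,d\zeta$, we have to integrate the right-hand side of
\eqref{res}, multiplied by $e^{-t}$, in $\zeta$ and $t$.

By \eqref{Y} and \eqref{Yz},
\begin{align*}
e^{-t}\Big(w_t-w-\e\frac{w_{\zeta\zeta}}{J^2}\Big)
&=\e(1-J^{-2})\int_{\{s<0\}}G_\zeta(\zeta-\eta,s)W'(\eta)\,d\eta\\
&\quad-\e J^{-2}\int_{\{s\geq0\}}G_\zeta(\zeta-\eta,s)W'(\eta)\,d\eta .
\end{align*}
By \eqref{J} and \eqref{ss}, we have
$|1-J^{-2}|\leq Cd(\zeta-\eta)^2e^{s/2}$ and
$J^{-2}\leq Cd(\zeta-\eta)^2e^{-s/2}$. With Property (iii), the above
expression is therefore bounded in absolute value by
\begin{equation}\label{main}
C\frac\e h\int e^{-|s|/4}\,\frac{|W'(\eta)|}{h\,d(\zeta-\eta)^2}\,d\eta .
\end{equation}
In the same way, the remaining terms of \eqref{res}, multiplied by
$e^{-t}$, are bounded by
\begin{equation}\label{rem}
C\e\,|Y_\zeta|\min(1,e^{\sigma/2})\leq
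C\e\int e^{-s_-/4}\,\frac{|W'(\eta)|}{h\,d(\zeta-\eta)^2}\,d\eta .
\end{equation}
For fixed $\eta$, we have $\int_{-\infty}^0e^{-|s|/4}dt\leq8$ and
$\int_{-\infty}^0e^{-s_-/4}dt=4+\tau(\eta)$. Moreover,
$\int_\R h^{-1}d(\zeta)^{-2}d\zeta=2$. Integrating \eqref{main} and
\eqref{rem} over $S^1\times(-\infty,0]$ and using periodicity and
\eqref{tau}, we obtain the bound
$$
C\Big(\frac\e h+\e\,(1+|\log h|)\Big)\|W'\|_1\leq C\sqrt\e .
$$
This proves \eqref{rint}.

\step{Step 4: The exact solution}
For $m\geq1$, let $u^m$ be the solution of the viscous equation with
$u^m(-m)=v(-m)$. It takes its values in $I_i$. By \eqref{v} and the maximum
principle applied to \eqref{qeq} with $\chi=1$, we have $u^m_x\leq C$.

Let $E(t)=e^{-t}\|u^m(t)-v(t)\|_1$. As long as $E(t)\leq1$, we have
$\|u^m(t)\|_1\leq Ce^{t/2}$, and thus $\|u^m(t)\|_\infty\leq Ce^{t/4}$ by
\eqref{interp}. Since $g'(0)=1$, inequality \eqref{kato} then gives
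$$
E'\leq Ce^{t/4}E+e^{-t}\|r(t)\|_1,\qquad E(-m)=0 .
$$
By Gronwall's lemma and \eqref{rint}, $E\leq C\sqrt\e$. For small $\e$, the
condition $E\leq1$ is therefore never violated, and the bound holds on the
whole of $[-m,0]$.

By parabolic regularity, a subsequence of $(u^m)$ converges to an entire
solution $u$, and $\|u(t)-v(t)\|_1\leq C\sqrt\e\,e^t$ for $t\leq0$. In
particular, $u(0)\in W^u_\e(b_i)$. Finally, by \eqref{area},
$$
\|v(0)-\varphi[W]\|_1\leq C\|k_h*W-W\|_1\leq Ch\|W'\|_1\leq C\sqrt\e .
$$
We can thus take $\tilde\varphi=u(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{dense}}

By density, we may assume that $\varphi=\varphi[W]$ with $W$ admissible.

Suppose first that $|P(W)|\leq L+1$. Then $|W|\leq C$ and
$W'>-1/P'(W)\geq-C$. Hence there is a time $T_0$, independent of $W$, such
that $e^{-T_0}W$ satisfies the hypotheses of Proposition \ref{core}. Let
$\tilde\varphi_0$ be the approximation of $\varphi[e^{-T_0}W]$ given by
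this proposition. By Lemma \ref{resid},
$\varphi=S_0(T_0)\varphi[e^{-T_0}W]$. Lemma \ref{kuz}, with $\Sigma(t)=I$,
shows that $\tilde\varphi=S_\e(T_0)\tilde\varphi_0$ has the required
property.

Suppose now that $\max|P(W)|>L+1$. Choose $T>0$ such that
$\max|P(e^{-T}W)|=L+1$, and let $\varphi_1=\varphi[e^{-T}W]$. By the first
case, there is $\tilde\varphi_1\in W^u_\e(b_i)$ with
$\|\tilde\varphi_1-\varphi_1\|_1\leq C\sqrt\e$.

The oscillation of $\Phi(\varphi_1)$ is at most $L$. Thus either
$\varphi_1\geq U(1)$ or $\varphi_1\leq U(-1)$. The two cases are symmetric
and we treat the first one. Applying \eqref{interp} to
$\min(\tilde\varphi_1-U(1),0)$, we get $\tilde\varphi_1\geq U(1)/2>0$ for
small $\e$. We may therefore use Lemma \ref{kuz} with
$\Sigma(0)=[U(1)/2,a_i]$. The interval $\Sigma(t)$ shrinks to $\{a_i\}$ and
$g'(a_i)<0$, so that $\Gamma(t)\leq C-ct$. We obtain
$$
\|S_\e(T)\tilde\varphi_1-\varphi\|_1\leq Ce^{-cT}(1+T)\sqrt\e\leq C\sqrt\e ,
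$$
uniformly in $T$. \hfill$\square$

\medskip
The constants $a_j$ belong to $\A_\e$. Hence Theorem \ref{dense} and
Proposition \ref{A0} give $\dist(\A_0,\A_\e)\leq C\sqrt\e$. Corollary
\ref{coro} follows by approximating $u(-T)$ and applying Lemma \ref{kuz}.

\section{Optimality of the rate}

The viscous attractor cannot contain oscillations of wavelength much
smaller than $\sqrt\e$. We keep the normalization \eqref{norm} and set
$\Lambda=\sup_{u\in I\setminus\{0\}}g(u)/u$, so that $1\leq\Lambda<\infty$.

\begin{prop}\label{zbound}
Every $\varphi\in\A_\e$ satisfies
$z(\varphi)\leq\frac L\pi\sqrt{\Lambda/\e}$.
\end{prop}

\begin{proof}
Let $u$ be an entire solution with $u(0)=\varphi$. Let $x_1,\dots,x_M$,
with $M\geq2$ even, be points in cyclic order at which $\varphi$ has
alternating signs. Let $\Omega_j$ be the connected component of
$\{u\neq0\}$ in $S^1\times(-\infty,0]$ which contains $(x_j,0)$.

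By the maximum principle, no component is bounded. Hence $\Omega_j$ meets
every level $t\leq0$. Moreover, the sets $\Omega_j$ are distinct. Indeed, a
simple arc joining $(x_j,0)$ to $(x_l,0)$ inside one component would cut off
a bounded part of the half-cylinder. This part would contain a point
$(x_k,0)$ of the opposite sign, together with its whole component.

The function $y_j=u\mathbf 1_{\Omega_j}$ is locally Lipschitz. Let
$E_j(t)=\int y_j^2\,dx>0$, and let $l_j(t)$ be the measure of the section
of $\Omega_j$ at time $t$. We multiply \eqref{eq} by $y_j$ and integrate.
The flux term $f'(y_j)\,y_j\,\partial_xy_j$ is a derivative and
disappears. By Poincar\'e's inequality on each component of the section,
$$
\tfrac12E_j'\leq-\e\int(\partial_xy_j)^2dx+\Lambda E_j
\leq\Big(\Lambda-\frac{\e\pi^2}{l_j^2}\Big)E_j .
$$
Since $\sum l_j\leq L$, convexity gives $\sum l_j^{-2}\geq M^3/L^2$.
Therefore,
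$$
\frac12\frac d{dt}\sum_{j=1}^M\log E_j
\leq M\Big(\Lambda-\frac{\e\pi^2M^2}{L^2}\Big).
$$
If the right-hand side were negative, $\sum\log E_j$ would tend to
$+\infty$ as $t\to-\infty$. This is impossible because $u$ is bounded.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{th1}]
Consider the sawtooth $\varphi_n\in\K_i$ defined by
\begin{equation}\label{saw}
\varphi_n(x)=U(x-jL/n)\qquad\text{for }|x-jL/n|<L/2n,\quad j\in\mathbb Z .
\end{equation}
Each of its $n$ teeth has a negative half and a positive half, and the
integral of $|\varphi_n|$ over each half is at least $c/n^2$. Let $n$ be
the smallest integer larger than $\frac{2L}\pi\sqrt{\Lambda/\e}$.

If $\varphi\in\A_\e$, Proposition \ref{zbound} shows that $\varphi$ takes
both signs on at most $n/2$ teeth. On each of the other teeth, the integral
of $|\varphi-\varphi_n|$ is at least $c/n^2$. Hence
$\|\varphi-\varphi_n\|_1\geq c/2n$, which is bounded from below by a
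positive multiple of $\sqrt\e$.
\end{proof}

\section{Convergence of the sub-attractors}

We fix $i$ and $n$, keep the normalization \eqref{norm}, and write
$\A_\e^n=\A_\e^{i,n}$. By Propositions \ref{A0} and \ref{oleinik}, the sets
$\A_\e$ are uniformly bounded in $BV(S^1)$. Thus every sequence
$\varphi^\e\in\A_\e$, with $\e\to0$, has a subsequence which converges in
$L^1$, and its limit belongs to $\A_0$.

\subsection{Crossing properties}

The first lemma describes $\A_0^n$ in terms of sign changes. If
$\varphi,\hat\varphi\in\K_i$ correspond to $Z,\hat Z$ in \eqref{defK}, then
$\varphi-\hat\varphi$ has the sign of $\hat Z-Z$.

\begin{lemma}\label{cross0}
Let $\varphi\in\K_i$ correspond to $Z$.\\
1) If $\varphi\notin\A_0^n$, there is $\hat\varphi\in\K_i$ with
$z(\varphi-\hat\varphi)\geq2n+2$.\\
2) Assume that $Z$ takes exactly $n$ values modulo $L$. Then there are
$\hat\varphi\in\K_i\setminus\A_0^n$ and a partition of $S^1$ into $2n$ arcs
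such that $\varphi-\hat\varphi$ is alternately positive and negative on
these arcs. Moreover, $\varphi$ is the only element $\varphi^*$ of $\A_0^n$
for which $(\varphi^*-\hat\varphi)(\varphi-\hat\varphi)\geq0$ almost
everywhere.
\end{lemma}

\begin{proof}
1) Choose points of continuity $y_1<\dots<y_{n+1}<y_1+L$ of $Z$ such that
$Z(y_1)<\dots<Z(y_{n+1})<Z(y_1)+L$. For small $\gamma>0$, we can choose a
non-decreasing $\hat Z$, with $\hat Z(x+L)=\hat Z(x)+L$, which equals
$Z(y_j)-\gamma$ just to the left of $y_j$ and $Z(y_j)+\gamma$ just to its
right. Then $\hat Z-Z$ passes from negative to positive values at each
$y_j$.

2) Write $Z=\zeta_j$ on $(\xi_j,\xi_{j+1})$, where both sequences are
increasing and are shifted by $L$ when $j$ is shifted by $n$. Let $y_j$ be
the midpoint of $(\xi_j,\xi_{j+1})$. Choose a smooth diffeomorphism
$\hat Z$, with $\hat Z(x+L)=\hat Z(x)+L$, such that $\hat Z(y_j)=\zeta_j$
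and $\hat Z(\xi_j)=(\zeta_{j-1}+\zeta_j)/2$. Then $\hat Z-Z$ is negative on
$(\xi_j,y_j)$ and positive on $(y_j,\xi_{j+1})$.

Let $\varphi^*\in\A_0^n$ satisfy the sign condition. It is neither
$a_{i-1}$ nor $a_i$, so it corresponds to some $Z^*$. We have
$Z^*(y_j-)\geq\zeta_j\geq Z^*(y_j+)$. By monotonicity, $Z^*$ is continuous
at $y_j$ and equal to $\zeta_j$ there. Since $\varphi^*\in\A_0^n$, the
function $Z^*$ has no other values. On $(\xi_j,y_j)$, we have
$\zeta_{j-1}<\hat Z\leq Z^*\leq\zeta_j$, whence $Z^*=\zeta_j$. The same
holds on $(y_j,\xi_{j+1})$, and thus $Z^*=Z$.
\end{proof}

The second lemma produces viscous solutions with prescribed crossings.

\begin{lemma}\label{crosse}
Let $\e>0$, and let $\hat u$ be an entire solution such that
$z(\hat u(0)-\chi)>2n$ for at least one $\chi\in\A_\e$. Let
$x_0,\dots,x_{2n}$ be distinct points of $S^1$. Then there is an entire
solution $u$ such that
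\begin{equation}\label{zall}
z(u(t)-\chi)\leq2n\qquad\text{for all }t\in\R\text{ and all }\chi\in\A_\e ,
\end{equation}
and such that $u(0)-\hat u(0)$ is positive at $x_0$, has simple zeros at
$x_1,\dots,x_{2n}$, and has no other zero.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the unit sphere of the $(2n+1)$-dimensional space of
real trigonometric polynomials of degree at most $n$. Each $p\in\mathbb S$
has at most $2n$ zeros, counted with multiplicity. The set $\A_\e$ is
bounded in $C^{2n}(S^1)$. By compactness of $\mathbb S$ and Rolle's
theorem, there is $R>0$ such that $Rp-\theta\chi$ has at most $2n$ zeros for
all $p\in\mathbb S$, $\theta\in[0,1]$ and $\chi\in\A_\e$.

Let $T>0$ and let $u_p$ be the solution of \eqref{eq} with $u_p(-T)=Rp$.
Every $\chi\in\A_\e$ is the value, at any given time, of an entire
solution. Hence, by Theorem \ref{sturm}, $u_p$ satisfies \eqref{zall} for
$t\geq-T$.

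The difference $y=u_p-\hat u$ solves a linear equation
$y_t+(\alpha_py)_x=\e y_{xx}+\beta_py$, whose smooth coefficients depend
continuously on $p$. For $\theta\in[0,1]$, let $y_{p,\theta}$ be the
solution of
$$
y_t+\theta(\alpha_py)_x=\e y_{xx}+\theta\beta_py,\qquad
y(-T)=Rp-\theta\hat u(-T),
$$
and set
$$
F_\theta(p)=\big(y_{p,\theta}(x_j,0)\big)_{0\leq j\leq2n}\in\R^{2n+1}.
$$
By Theorem \ref{sturm}, $F_\theta(p)\neq0$. The map $F_0$ is odd. By
Borsuk's theorem, $F_0/|F_0|$ has odd degree, and so does $F_1/|F_1|$. The
latter map is therefore onto the unit sphere. In particular, there is
$p_T\in\mathbb S$ such that $F_1(p_T)$ is a positive multiple of
$(1,0,\dots,0)$.

The solutions $u_{p_T}$ are bounded independently of $T$. Along a sequence
$T\to\infty$, they converge to an entire solution $u$. It satisfies
\eqref{zall} by lower semicontinuity of $z$. The function $u(0)-\hat u(0)$
vanishes at $x_1,\dots,x_{2n}$ and is non-negative at $x_0$. It is not
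identically zero, because $\hat u(0)$ does not satisfy \eqref{zall}. Since
$z(u(-1)-\hat u(-1))\leq2n$, Theorem \ref{sturm} shows that these $2n$
zeros are simple and that there are no others.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

\step{Step 1: Upper semicontinuity}
Let $\varphi^\e\in\A_\e^n$ converge to $\varphi$ along a sequence
$\e\to0$. The limit belongs to $\A_0$ and has its values in
$\overline{I_i}$. We have to show that $\varphi\in\A_0^n$, and we may assume
that $\varphi\in\K_i$. Then, for small $\e$, $\varphi^\e=u(0)$ for an entire
solution $u$ such that $u(t_k)\to v$ in $C^1$ for some $t_k\to-\infty$,
where $v$ is the profile of a rotating wave with at most $2n$ zeros. These
zeros are simple, by uniqueness for the profile equation.

Let $\hat\varphi\in\K_i$. By Theorem \ref{dense}, there are points
$\hat\varphi^\e=\hat u(0)\in W^u_\e(b_i)$ which converge to $\hat\varphi$.
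For fixed $\e$, $u(t_k)-\hat u(t_k)\to v$ in $C^1$. Hence
$z(u(t_k)-\hat u(t_k))\leq2n$ for large $k$, and
$z(\varphi^\e-\hat\varphi^\e)\leq2n$ by Theorem \ref{sturm}. In the limit,
$z(\varphi-\hat\varphi)\leq2n$. As $\hat\varphi$ is arbitrary, the first
part of Lemma \ref{cross0} gives $\varphi\in\A_0^n$.

\step{Step 2: Lower semicontinuity}
The functions \eqref{defK} for which $Z$ takes exactly $n$ values modulo
$L$ are dense in $\A_0^n$. Indeed, one can insert short steps in $Z$, and
the constants $a_{i-1}$ and $a_i$ are reached by adding large constants to
$Z$. Since $\A_0^n$ is relatively compact, it is enough to approximate one
such function $\varphi$ by elements of $\A_\e^n$.

Let $\hat\varphi$ be given by the second part of Lemma \ref{cross0}. Let
$x_1,\dots,x_{2n}$ be the end points of the corresponding arcs, and let
$x_0$ be an interior point of an arc on which $\varphi>\hat\varphi$. By
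Theorem \ref{dense}, there are entire solutions $\hat u^\e$, with values in
$I_i$, such that $\hat u^\e(0)\to\hat\varphi$.

Since $\hat\varphi\notin\A_0^n$, some element of $\K_i$ crosses
$\hat\varphi$ at least $2n+2$ times. Approximating this element by Theorem
\ref{dense}, we see that $\hat u^\e$ satisfies the hypothesis of Lemma
\ref{crosse} for small $\e$. Let $u^\e$ be the solution given by this lemma.
Then
\begin{equation}\label{sign}
\big(u^\e(0)-\hat u^\e(0)\big)(\varphi-\hat\varphi)\geq0
\quad\text{almost everywhere.}
\end{equation}

We claim that $u^\e(0)\in\A_\e^n$. The graph of $u^\e(0)$ meets that of
$\hat u^\e(0)$. By Proposition \ref{oleinik}, $u^\e(t)$ therefore stays in
a compact subset of $I_i$ for $t\leq0$. The $\alpha$-limit set of $u^\e$ is
compact and invariant, so it contains an $\omega$-limit set. By Theorem
\ref{omega}, it contains a function $v$ which is either $b_i=0$ or the
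profile of a rotating wave with values in $I_i$. By \eqref{zall},
$z(v-\chi)\leq2n$ for all $\chi\in\A_\e$.

For small $\e$, the attractor $\A_\e$ contains a function $\chi$ close to
the sawtooth $\varphi_{n+1}$ of \eqref{saw}, and thus with
$z(\chi)\geq2n+2$. This excludes $v=0$. Taking $\chi=0$, we see that $v$,
whose zeros are simple, has at most $2n$ of them. The claim is proved.

By Step 1, any limit point $\varphi^*$ of $u^\e(0)$, as $\e\to0$, belongs
to $\A_0^n$. By \eqref{sign}, it satisfies
$(\varphi^*-\hat\varphi)(\varphi-\hat\varphi)\geq0$. Lemma \ref{cross0}
gives $\varphi^*=\varphi$. Hence $u^\e(0)\to\varphi$, which concludes the
proof. \hfill$\square$

\appendix
\section*{Appendices}

\section{Kuznetsov's estimate with a source term}\label{appA}

We prove Lemma \ref{kuz}. By comparison, all the solutions involved take
their values in $\Sigma(t)$. By \eqref{kato},
$$
\|S_\e(t)\tilde\varphi-S_\e(t)\varphi\|_1
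\leq e^{\Gamma(t)}\|\tilde\varphi-\varphi\|_1 .
$$
It remains to compare $u^\e=S_\e(t)\varphi$ with $u=S_0(t)\varphi$. The
same stability estimate, applied to translates, shows that both functions
have total variation at most $e^{\Gamma(t)}\TV(\varphi)$.

Let $\omega$ be a standard mollifier at scale $\sqrt\e$, and let
$$
D(t)=\iint\omega(x-y)\,|u^\e(x,t)-u(y,t)|\,dx\,dy .
$$
We add the entropy inequalities for $u^\e$ and $u$, doubling the variables
as in \cite{Kr}. The flux terms cancel. The source terms give
$$
\operatorname{sign}(u^\e-u)\big(g(u^\e)-g(u)\big)\leq\Gamma'(t)\,|u^\e-u| .
$$
After one integration by parts, the viscous term is at most
$\e\|\omega'\|_1\TV(u^\e(t))$. Thus, in the sense of distributions,
$$
D'\leq\Gamma'D+C\sqrt\e\,e^{\Gamma}\TV(\varphi),\qquad
D(0)\leq C\sqrt\e\,\TV(\varphi).
$$
The lemma follows from Gronwall's lemma and from the inequality
$\|u^\e(t)-u(t)\|_1\leq D(t)+C\sqrt\e\,\TV(u(t))$.

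\section{A mollifier for the backward heat equation}\label{appB}

We prove Lemma \ref{kernel}. Let
$\beta(\zeta)=\big(\frac{\sin(\zeta/4)}{\zeta/4}\big)^4$ and
$$
k(\zeta)=c_0\big(\beta(\zeta-\pi)+\beta(\zeta+\pi)\big),
$$
where $c_0$ is chosen so that $\int k=1$. Since
$\sin^4(\theta-\pi/4)+\sin^4(\theta+\pi/4)\geq1/2$ for all $\theta$, we have
$k(\zeta)\geq c(1+|\zeta|)^{-4}$.

The Fourier transform of $\beta$ is a cubic spline of class $C^2$ supported
in $[-1,1]$, and $\hat k(\xi)=2c_0\cos(\pi\xi)\hat\beta(\xi)$. Hence
$\hat k$ is supported in $[-1,1]$, and its derivatives of order at most $4$
are finite measures. We define
$$
G(\zeta,s)=\frac1{2\pi h}\int_{-1}^1e^{i\xi\zeta/h}\,\hat k(\xi)\,
e^{s_-\xi^2/16}\,d\xi .
$$
Property (i) holds with $k_h=h^{-1}k(\cdot/h)$. Property (ii) holds because
$\e/h^2=1/16$. Finally, the derivatives of order at most $4$ of
$\hat k(\xi)e^{s_-\xi^2/16}$ and of $\xi\hat k(\xi)e^{s_-\xi^2/16}$ are
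measures of total mass at most
$C(1+s_-)^4e^{s_-/16}\leq Ce^{s_-/4}$. Integrating by parts four times, we
obtain Property (iii).

\begin{thebibliography}{99}

\bibitem{An} S. Angenent, \emph{The zero set of a solution of a parabolic
equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{AF} S. Angenent and B. Fiedler, \emph{The dynamics of rotating
waves in scalar reaction diffusion equations}, Trans. Amer. Math. Soc. 307
(1988), 545--568.

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution
Equations}, North-Holland, 1992.

\bibitem{BF} P. Brunovsk\'y and B. Fiedler, \emph{Connecting orbits in
scalar reaction diffusion equations}, Dynamics Reported 1 (1988), 57--89.

\bibitem{Da} C. M. Dafermos, \emph{Generalized characteristics and the
structure of solutions of hyperbolic conservation laws}, Indiana Univ.
Math. J. 26 (1977), 1097--1119.

\bibitem{Ehrt1} J. Ehrt, \emph{Non-persistence of heteroclinic orbits in
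viscous balance laws for vanishing viscosity}, Matheon preprint, 2012.

\bibitem{Ehrt2} J. Ehrt, \emph{Parametrizations of sub-attractors in
hyperbolic balance laws}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012).

\bibitem{FH93} H. Fan and J. K. Hale, \emph{Large-time behavior in
inhomogeneous conservation laws}, Arch. Rational Mech. Anal. 125 (1993),
201--216.

\bibitem{FH95} H. Fan and J. K. Hale, \emph{Attractors in inhomogeneous
conservation laws and parabolic regularizations}, Trans. Amer. Math. Soc.
347 (1995), 1239--1254.

\bibitem{FMP} B. Fiedler and J. Mallet-Paret, \emph{A Poincar\'e--Bendixson
theorem for scalar reaction diffusion equations}, Arch. Rational Mech.
Anal. 107 (1989), 325--345.

\bibitem{FRW} B. Fiedler, C. Rocha and M. Wolfrum, \emph{Heteroclinic
orbits between rotating waves of semilinear parabolic equations on the
circle}, J. Differential Equations 201 (2004), 99--138.

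\bibitem{HR} J. K. Hale and G. Raugel, \emph{Lower semicontinuity of
attractors of gradient systems and applications}, Ann. Mat. Pura Appl. 154
(1989), 281--326.

\bibitem{Ha} J. H\"arterich, \emph{Heteroclinic orbits between rotating
waves in hyperbolic balance laws}, Proc. Roy. Soc. Edinburgh Sect. A 129
(1999), 519--538.

\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With
Applications in Analysis and Statistics}, Interscience, 1966.

\bibitem{Kr} S. N. Kru\v zkov, \emph{First order quasilinear equations in
several independent variables}, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{Ku} N. N. Kuznetsov, \emph{Accuracy of some approximate methods for
computing the weak solutions of a first-order quasi-linear equation}, USSR
Comput. Math. Math. Phys. 16 (1976), 105--119.

\bibitem{Ly} A. N. Lyberopoulos, \emph{A Poincar\'e--Bendixson theorem for
scalar balance laws}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994),
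589--607.

\bibitem{Ma} H. Matano, \emph{Nonincrease of the lap-number of a solution
for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{MN} H. Matano and K.-I. Nakamura, \emph{The global attractor of
semilinear parabolic equations on $S^1$}, Discrete Contin. Dynam. Systems 3
(1997), 1--24.

\bibitem{Mi} Y. Miyamoto, \emph{On connecting orbits of semilinear parabolic
equations on $S^1$}, Doc. Math. 9 (2004), 435--469.

\bibitem{Si} C. Sinestrari, \emph{Instability of discontinuous traveling
waves for hyperbolic balance laws}, J. Differential Equations 134 (1997),
269--285.

\end{thebibliography}

\end{document}
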